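\documentclass[12pt]{amsart}

\usepackage{amsfonts,amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}{Definition}

\title{Representing Trees via Words, One Star at a Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
\noindent
A graph is $12$-representable if its vertices can be ordered and written into a word so that two vertices are non-adjacent exactly when a copy of the smaller precedes a copy of the larger. Jones, Kitaev, Pyatkin and Remmel proved that the $12$-representable trees are the double caterpillars.

We give a short proof of their theorem directly from the definition. In one direction, the path from the smallest vertex to the largest serves as the central path. In the other, a word is built from a single letter by repeatedly attaching a star.
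\end{abstract}

\maketitle

\section{Introduction}

The class of {\em $u$-representable graphs}, where $u$ is a word over $\{1,2\}$, was introduced by Jones, Kitaev, Pyatkin and Remmel \cite{JKPR}. The case $u=11$ gives the word-representable graphs. Every graph is $1^k$-representable for $k\geq 3$ \cite{JKPR}, and Kitaev \cite{K} extended this to all patterns of length at least $3$. Up to symmetry, this leaves $u=12$, for which the main theorem of \cite{JKPR} identifies the representable trees. They are the {\em double caterpillars}, that is, the trees having a path from which no vertex is at distance more than $2$.

We know of two earlier routes to this theorem. In \cite{JKPR}, necessity passes through three forbidden labeled graphs, a lemma on cutsets, a bound on the number of bad branches at a vertex, and a longest path argument. Sufficiency uses a reduction to uniform double caterpillars with even spines, a lemma on copying vertices, a gluing lemma, and a family of base words whose verification is left to the reader. The second route is through Takaoka's theorem \cite{T} that the $12$-representable bipartite graphs are the interval containment bigraphs. That theorem rests on an ordering characterization of the latter class. One then identifies the class with the two-directional orthogonal ray graphs and applies results of Shrestha, Tayu and Ueno \cite{STU}.

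The proof given here takes one short lemma in each direction and quotes no earlier result. It needs no geometric model, no analysis of branches or forbidden subtrees, and no reduction to special trees. Its base case is a one-letter word.

Several of the ideas are borrowed. Lemma~\ref{path} merges two arguments from \cite{JKPR}: the one excluding the labeled graphs called $J_4$ and $Q_4$ there, and the choice, in the cutset lemma, of an edge straddling a given label. The saving comes from applying them to a path between the two extreme vertices. This is the familiar way of finding a dominating pair in a co-comparability graph; see \cite{COS} for dominating pairs. Words are extended near an extreme label both in \cite{JKPR} and by Chen and Kitaev \cite{CK}. What appears to be new is Lemma~\ref{star}, in which a second kind of extreme letter allows one operation both to add a branch and to prolong the central path.

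Section~\ref{prelim} contains the definitions. It also contains a brief proof of the theorem of \cite{JKPR} on $1^k$, which is not used later. The two lemmas are proved in Section~\ref{graphs}, and the main theorem is deduced in Section~\ref{trees}.

\section{Preliminaries}\label{prelim}

Graphs are finite and simple. A graph is {\em labeled} if its vertices are linearly ordered. Only the order will matter, so we may insert new vertices anywhere in it, and we may always rename the vertices $1,\ldots,n$. For a word $w$, we write $w_{\{x,y\}}$ for what remains of $w$ after all letters other than $x$ and $y$ are erased. A {\em $u$-match} in a word is a block of consecutive letters that is order-isomorphic to $u$.

\begin{definition}[\cite{JKPR}]
A word $w$ whose set of letters is $V$ {\em $u$-represents} a labeled graph $G=(V,E)$ if the edges of $G$ are exactly the pairs $xy$ for which $w_{\{x,y\}}$ has no $u$-match. An unlabeled graph is {\em $u$-representable} if some word $u$-represents one of its labelings.
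\end{definition}

If an $x$ precedes a $y$ in $w_{\{x,y\}}$, then some $x$ is immediately followed by a $y$ there. Hence $w$ $12$-represents $G$ if and only if, for all $x<y$,
\begin{equation}\label{rule}
xy\notin E \iff \text{some $x$ precedes some $y$ in $w$.}
\end{equation}
This rule is all that Sections~\ref{graphs} and~\ref{trees} require.

Before turning to trees, we note that the factor $i^{k-1}\pi i$, used in \cite{JKPR} to delete one edge at a time, can treat all pairs containing $i$ at once.

\begin{theorem}[\cite{JKPR}]
If $k\geq 3$, then all graphs are $1^k$-representable.
\end{theorem}

\begin{proof}
For each vertex $i\in\{1,\ldots,n\}$, let the word $N_i$ list its neighbors, and let $M_i$ list the remaining vertices other than $i$. Put
\[
W_i=i\,N_i\,M_i\;i^{k-1}\,N_i\,i\,M_i \qquad\text{and}\qquad w=W_1W_2\cdots W_n.
\]
The restriction of $W_i$ to $\{i,j\}$ is $iji^{k-1}ji$ if $ij$ is an edge, and $iji^kj$ if it is not. Its restriction to a pair not containing $i$ has the form $xyxy$. All of these words begin and end with two distinct letters, so a run of equal letters crossing from one to the next has length $2<k$. Thus $1^k$-matches arise precisely for the non-edges.
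\end{proof}

\section{Paths and stars in $12$-representable graphs}\label{graphs}

Our first lemma will supply the central path.

\begin{lemma}\label{path}
Suppose that $w$ $12$-represents $G$, and let $P$ be a path in $G$ from the smallest vertex to the largest. Then every edge of $G$ has an endpoint at distance at most $1$ from $P$.
\end{lemma}

\begin{proof}
Suppose that an edge $cd$, with $c<d$, has no such endpoint. The path $P$ avoids $c$, starts below it and ends above it, so $P$ has an edge $ab$ with $a<c<b$. By assumption, $ad$ and $cb$ are non-edges. Applying \eqref{rule} to the pairs $a<d$, $c<d$ and $c<b$, we find that some $a$ precedes some $d$, every $d$ precedes every $c$, and some $c$ precedes some $b$. Hence some $a$ precedes some $b$, which is impossible since $ab$ is an edge.
\end{proof}

Our second lemma will supply the word. To {\em attach a star with center $c$} at a vertex $s$ means to add a new vertex $c$ joined to $s$, together with any number of new leaves joined to $c$, possibly none.

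\begin{definition}
A letter of a word is {\em exposed} if it is the largest letter, or if it is the last letter to make its first appearance.
\end{definition}

For instance, the exposed letters of $24213$ are $4$ and $3$.

\begin{lemma}\label{star}
Suppose that $w$ $12$-represents $G$ and that $s$ is exposed in $w$. Let $G'$ be obtained by attaching a star with center $c$ at $s$. Then some labeling of $G'$ is $12$-represented by a word $w'$ in which both $s$ and $c$ are exposed.
\end{lemma}

\begin{proof}
Keep the order of the old vertices, order the new leaves arbitrarily among themselves, and let the word $L$ list these leaves in increasing order.
\begin{enumerate}
\item[(a)] If $s$ is the largest letter of $w$, take
\[
\text{other old vertices}<c<\text{new leaves}<s, \qquad w'=L\,w\,L\,c.
\]
\item[(b)] Otherwise $w=AsB$, where the letters of $A$ are exactly the old vertices other than $s$. Take
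\[
\text{old vertices}<\text{new leaves}<c, \qquad w'=A\,c\,L\,s\,B\,L.
\]
\end{enumerate}
In each case one of $s,c$ is the largest letter and the other is the last to make its first appearance, so both are exposed.

We now read off the edges from $w'$ using \eqref{rule}. Erasing the new letters gives $w$, so nothing changes between old vertices. No two new leaves are adjacent, as $L$ is increasing. No new leaf is adjacent to an old vertex: in (a) it occurs on both sides of that vertex, and in (b) it is larger and occurs after that vertex. Finally, $c$ occurs just once. In (a) it ends the word, so its neighbors are the letters larger than $c$. In (b) it is the largest letter, so its neighbors are the other letters missing from $A$. Either way, these are $s$ and the new leaves.
\end{proof}

\section{Characterization of $12$-representable trees}\label{trees}

\begin{definition}
A tree is a {\em double caterpillar} if it contains a path $P$ such that every vertex is at distance at most $2$ from $P$.
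\end{definition}

\begin{theorem}[\cite{JKPR}]\label{main}
The $12$-representable trees are exactly the double caterpillars.
\end{theorem}

\begin{proof}
{\bf Necessity.} In a $12$-represented tree, let $P$ be the path from the smallest vertex to the largest. Any edge at a vertex at distance $3$ or more from $P$ would contradict Lemma~\ref{path}, so there is no such vertex.

\smallskip
\noindent
{\bf Sufficiency.} Let $T$ be a double caterpillar with path $P=v_1\ldots v_k$. Each component of $T\setminus P$ is a star, possibly a single vertex, attached by its center at one $v_i$. Start with the one-letter word $v_1$, in which $v_1$ is exposed. For $i=1,\ldots,k$ in turn, use Lemma~\ref{star} to attach the stars at $v_i$ one after another, which keeps $v_i$ exposed. Then, if $i<k$, attach $v_{i+1}$ at $v_i$ as a star with no leaves, which makes $v_{i+1}$ exposed. The final word $12$-represents a labeling of $T$.
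\end{proof}

For example, take $P=v_1v_2$, with one two-vertex star attached at $v_1$ and two attached at $v_2$. Renaming the letters $1,2,\ldots$ after each step, we obtain
\[
1\xrightarrow{\rm (a)}2321\xrightarrow{\rm (a)}24213\xrightarrow{\rm (b)}24216535\xrightarrow{\rm (b)}24216587357.
\]
In the last word $v_1=4$ and $v_2=3$, and the edges are $12$, $14$, $34$, $36$, $56$, $38$ and $78$.

\end{document}
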